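\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\ov}{\overline}
\newcommand{\var}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
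\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[The expansion of generalized Bergman kernels]
{A short proof of the expansion of generalized Bergman kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ma and Marinescu on the asymptotic
expansion of the generalized Bergman kernels of a compact symplectic manifold.
It covers the near diagonal expansion, the structure of the coefficients, and
the uniformity and differentiability in the geometric data, with the same
number of derivatives. The spectral gap and a formal resolvent give an
expansion in $L^2$. The remainders satisfy a closed elliptic system, which makes
this expansion pointwise.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

If $L$ is a positive line bundle on a compact complex manifold, the kernel of
the orthogonal projection onto the holomorphic sections of $L^p$ is called the
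Bergman kernel. On the diagonal it has a complete expansion as $p\to\infty$,
whose coefficients are local geometric invariants \cite{Tian,Catlin,Zelditch}.
Several proofs of this fact are known, see for instance \cite{DLM,BBS,HKSX}.

In the symplectic setting, Guillemin and Uribe \cite{GU} replaced the
holomorphic sections by the low eigensections of a renormalized
Bochner-Laplacian. The expansion of the corresponding kernels is the main theorem
of Ma and Marinescu \cite{MM}. Our purpose is to prove that theorem in a simpler
way. We first recall its statement.

Let $(X,\omega)$ be a compact symplectic manifold of dimension $2n$, with a
Riemannian metric $g^{TX}$. Let $(L,h^L,\nabla^L)$ and $(E,h^E,\nabla^E)$ be a
Hermitian line bundle and a Hermitian vector bundle with Hermitian connections,
such that $\frac{\sqrt{-1}}{2\pi}R^L=\omega$. Here $R^L,R^E,R^{TX}$ denote the
curvatures. Define $\bJ$ by $\omega=g^{TX}(\bJ\cdot,\cdot)$, and put
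$J=\bJ(-\bJ^2)^{-1/2}$. Write the eigenvalues of $\bJ_x$ as
$\pm\sqrt{-1}\,a_j(x)/2\pi$, with $a_1,\dots,a_n>0$. Given a Hermitian section
$\Phi$ of $\End(E)$, set
\[
\tau=\sum_ja_j=\pi\tr\,(-\bJ^2)^{1/2},\qquad \mu_0=\inf_{x,j}a_j(x),\qquad
\Delta_{p,\Phi}=\nabla^*\nabla-p\tau+\Phi,
\]
where $\nabla$ is the connection of $L^p\otimes E$. As in \cite{MM}, the
starting point is the spectral gap \cite[Cor.~1.2 and pp.~656--658]{MM02}:
there is a constant $C_L$, controlled by the $\cC^0$ norms of $R^{TX}$, $R^E$,
$R^L$, $\nabla^XJ$ and $\Phi$, such that for all $p$,
\begin{equation}\label{gap}
\spec\Delta_{p,\Phi}\subset[-C_L,C_L]\cup[2p\mu_0-C_L,+\infty[\,.
\end{equation}
Let $P_{\mH_p}$ be the spectral projection onto the span $\mH_p$ of the
eigensections with eigenvalue in $[-C_L,C_L]$. For $q\in\bN$, the
\emph{generalized Bergman kernel} $P_{q,p}(x,x')$ is the kernel of
$\Delta_{p,\Phi}^qP_{\mH_p}$ with respect to the Riemannian volume $dv_X$. We put
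$B_{q,p}(x)=P_{q,p}(x,x)\in\End(E)_x$.

We call $(g^{TX},h^L,\nabla^L,h^E,\nabla^E,J,\Phi)$ the \emph{data}. A set of
data is \emph{bounded in $\cC^M$} if, in a fixed finite atlas with
trivializations, the components are bounded in $\cC^M$, and the metrics and
$\mu_0$ are bounded below.

\begin{thm}[{\cite[Theorem 0.1]{MM}}]\label{t1}
There are $b_{q,r}\in\cC^\infty(X,\End(E))$, $q,r\in\bN$, with the following
properties.

{\rm(i)} We have $b_{0,0}=(\det\bJ)^{1/2}\Id_E$. Each $b_{q,r}(x)$ is a
polynomial in $R^{TX},R^E$ and their derivatives of order $\leqslant2(r+q)-1$,
in $R^L,\Phi$ and their derivatives of order $\leqslant2(r+q)$, and in
reciprocals of linear combinations of eigenvalues of $\bJ$, all taken at $x$.

{\rm(ii)} For $k,l\in\bN$ there is $C_{k,l}$ such that for all $p\geqslant1$,
\begin{equation}\label{diag}
\Big|p^{-n}B_{q,p}-\sum_{r=0}^kb_{q,r}\,p^{-r}\Big|_{\cC^l}
\leqslant C_{k,l}\,p^{-k-1}.
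\end{equation}

{\rm(iii)} Let $M=2n+2k+2q+2l+4$. One constant $C_{k,l}$ serves for all the data
in a set bounded in $\cC^M$. Suppose further that these data depend smoothly on
a parameter $\sigma$ in an open set of $\bR^d$, and that their derivatives
$\partial_\sigma^\beta$, $|\beta|\leqslant l$, are bounded in $\cC^{M-|\beta|}$.
Then there is $p_0$ such that, for $p\geqslant p_0$, \eqref{diag} holds in the
$\cC^l$ norm with respect to $(x,\sigma)$.
\end{thm}

The number $M$ is that of \cite{MM}, where the derivatives of order
$\leqslant2n+2k+2q+l+4$ are assumed bounded in $\cC^l$. The lower bound on
$\mu_0$ is automatic when $\omega$ is fixed, and is implicit in \cite{MM}
otherwise. The condition $p\geqslant p_0$ keeps eigenvalues from crossing $C_L$
as $\sigma$ varies.

We also obtain the near diagonal expansion. Fix $\var>0$ less than half the
injectivity radius. Around $x_0\in X$, use normal coordinates $Y\in T_{x_0}X$,
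trivialize $L$ and $E$ by parallel transport along the rays, and write
$dv_X=\kappa(Y)\,dY$. Set $t=p^{-1/2}$ and
\begin{equation}\label{resc}
\mP_{q,t}(Z,Z')=t^{2n+2q}\,\kappa^{1/2}(tZ)\,P_{q,p}(tZ,tZ')\,\kappa^{1/2}(tZ').
\end{equation}
Choose an orthonormal basis of $T_{x_0}X$ with
$\bJ e_{2j-1}=\frac{a_j}{2\pi}e_{2j}$. With $z_j=Z_{2j-1}+\sqrt{-1}Z_{2j}$, let
\begin{equation}\label{Pi}
\Pi(Z,Z')=\prod_{j=1}^n\frac{a_j}{2\pi}
\exp\Big(-\frac{a_j}4\big(|z_j|^2+|z_j'|^2-2z_j\ov z_j'\big)\Big).
\end{equation}

\begin{thm}[{\cite[Theorems 1.18, 1.19]{MM}}]\label{t2}
There are kernels $F_{q,r}=J_{q,r}\Pi$, smooth in $x_0$, where $J_{q,r}(Z,Z')$
is a polynomial of degree $\leqslant3r$ with the parity of $r$, such that
$F_{0,0}=\Pi$ and $F_{q,r}=0$ for $r<2q$. For $k,m,m'\in\bN$ and $\rho>0$ there
is $C$ such that, if $|Z|,|Z'|\leqslant\rho\leqslant\var/t$ and
$|\alpha|,|\alpha'|\leqslant m$, then
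\begin{equation}\label{near}
\Big|\partial_Z^\alpha\partial_{Z'}^{\alpha'}
\Big(\mP_{q,t}-\sum_{r=0}^kt^rF_{q,r}\Big)(Z,Z')\Big|_{\cC^{m'}(X)}
\leqslant Ct^{k+1}.
\end{equation}
The norm $\cC^{m'}(X)$ refers to $x_0$. The coefficients of $J_{q,r}$ are
polynomials as in Theorem \ref{t1}\,{\rm(i)}, with $2(r+q)$ replaced by $r$.
\end{thm}

The proof in \cite{MM} follows \cite{DLM,BL}. It localizes the problem by finite
propagation speed and extends the data to $\bR^{2n}$, where a second spectral
gap is needed. It then proves weighted Sobolev estimates, uniform in $t$, for
the resolvent of the extended operator and its $t$-derivatives, and shows that
these derivatives converge as $t\to0$. Finally, a computation of the first
Taylor coefficient of the operator gives $F_{q,r}=0$ for $r<2q$. This method is
developed further in \cite{KMM,K20,MS}. Chiang \cite{Chi26}, in the holomorphic
setting, avoids finite propagation speed but still compares with an extended
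operator. Charles \cite{Ch20,Ch21} gives a different proof: he constructs a
global algebra of operators with a symbol calculus, finds a formal projector in
it, and identifies this projector with the true one. The works
\cite{KMM,K20,Ch21} also describe the kernel in a fixed neighborhood of the
diagonal, which we do not consider.

Our proof needs no localization theorem, no extended operator and no operator
algebra. It has two steps. First, we apply the formal resolvent at $x_0$ to a
test function and cut off the result. The $L^2$ bound for the resolvent on $X$,
which is the spectral theorem, then gives the expansion in $L^2$ to all orders.
Second, we treat all $q$ together. The rescaled Laplacian maps the $q$-th
remainder to the $(q+1)$-th, up to a small error, so interior elliptic estimates
make the expansion pointwise with no loss in $t$. The vanishing of $F_{q,r}$ for
$r<2q$ is read off from \eqref{gap}. Derivatives in the data are handled by
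applying the same two steps to a jet of the operator.

Several ingredients are borrowed. The rescaling, the formal resolvent, the
calculus of polynomials times Gaussians, and the commutator argument of Lemma
\ref{weight} come from \cite{MM}. We need the last one only for the model
operator. The first step is an instance of the quasimode principle. For the
Bochner-Laplacian, first order approximate inverses are used in
\cite{FT,K20,Ch21} to locate the spectrum, and formal eigenfunctions in
\cite{K19}. Elliptic estimates on rescaled balls underlie the scaling method for
the leading term \cite{Be,Chi23}. Our contribution is to show that the two steps
above suffice for the whole theorem. Besides \eqref{gap}, the proof quotes only
textbook facts on Hermite functions, normal coordinates and elliptic regularity.

Section \ref{s1} establishes the expansion at a fixed point and describes its
coefficients. Section \ref{s2} treats the dependence on the point and on the
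data, and completes the proofs of Theorems \ref{t1} and \ref{t2}.

\section{The expansion at a fixed point}\label{s1}

Throughout this Section $x_0$ is fixed. In Section \ref{s1.1} we isolate the two
properties of the rescaled operator that will be used, and in Section \ref{s1.2}
we construct its formal resolvent. The two steps of the proof occupy Sections
\ref{s1.3} and \ref{s1.4}. Section \ref{s1.5} deals with the coefficients. We
write $B_\rho$ for the ball of radius $\rho$ about $0$ in $\bR^{2n}$, and
$\|\cdot\|$ for $L^2$ norms.

\subsection{Rescaling the operator $\Delta_{p,\Phi}$}\label{s1.1}

Set $\cL_t=t^2\Delta_{p,\Phi}$, and let $\delta$ be the positively oriented
circle $|\lambda|=\mu_0$. If $t^2C_L\leqslant\mu_0/2$, then by \eqref{gap} the
distance from $\delta$ to $\spec\cL_t$ is at least $\mu_0/2$. This gives our
first property.

\smallskip
\noindent\textbf{(A)} \emph{For small $t$ and $\lambda\in\delta$, the operator
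$(\lambda-\cL_t)^{-1}$ is uniformly bounded on $L^2(X,L^p\otimes E)$.}
\smallskip

The map $s\mapsto t^n(\kappa^{1/2}s)(tZ)$ identifies the $L^2$ sections over the
geodesic ball of radius $\var$ unitarily with $L^2(B_{\var/t},E_{x_0})$. We use
this identification from now on. Then \eqref{resc} is the kernel, with respect
to $dZ'$, of the operator
\begin{equation}\label{riesz}
\mP_{q,t}=\cL_t^qP_{\mH_p}
=\frac1{2\pi\sqrt{-1}}\int_\delta\lambda^q(\lambda-\cL_t)^{-1}d\lambda .
\end{equation}
If $\Gamma^L,\Gamma^E$ are the connection forms, then on $B_{\var/t}$,
\begin{equation}\label{local}
\cL_t=-\sum_{i,j}\kappa^{-1/2}\nabla_{t,i}\,\kappa g^{ij}\,\nabla_{t,j}\,
\kappa^{-1/2}-\tau+t^2\Phi,\qquad
\nabla_{t,j}=\partial_j+t^{-1}\Gamma^L_j+t\Gamma^E_j,
\end{equation}
where all functions are evaluated at $tZ$. Since
$\Gamma^L(Y)=\frac12R^L_{x_0}(Y,\cdot)+O(|Y|^2)$, the limit at $t=0$ is the model
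operator
\[
\cL_0=-\sum_j\Big(\partial_j+\frac12R^L_{x_0}(Z,e_j)\Big)^2-\tau(x_0).
\]
Multiplying out \eqref{local}, we get our second property.

\smallskip
\noindent\textbf{(B)} \emph{On $B_{\var/t}$, $\cL_t$ is a finite sum
$\sum t^\nu c_{\gamma,\nu}(tZ)\,\partial^\gamma$, where $|\gamma|\leqslant2$,
$\nu-|\gamma|\in\{-2,0,2,\dots\}$, and the $c_{\gamma,\nu}$ are smooth matrix
functions independent of $t$. Its Taylor series in $t$ is
$\sum_{r\geqslant0}t^r\mO_r$, with $\mO_0=\cL_0$.}
\smallskip

Thus $\mO_r$ is a combination of monomials $Z^\alpha\partial^\gamma$ with
$|\gamma|\leqslant2$, in which $|\alpha|+|\gamma|$ is at most $r+2$ and has the
parity of $r$.

We shall use Taylor's formula in the following form. Let $N\geqslant1$, and let
$c$ be bounded in $\cC^{\max(N-\nu,s)}$. Subtract from $t^\nu c(tZ)$ the terms of
order $<N$ in its series in $t$. Then
\begin{equation}\label{taylor}
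\text{the remainder and its $Z$-derivatives of order $\leqslant s$ are }
O\big(t^N(1+|Z|)^{N+2}\big).
\end{equation}
Indeed, such a derivative of order $j$ is
$O\big(t^{\nu+j}|tZ|^{\max(N-\nu-j,0)}\big)$, and $\nu\geqslant-2$.

\subsection{The formal resolvent}\label{s1.2}

We recall the classical diagonalization of $\cL_0$. Put
\[
b_j=-2\partial_{z_j}+\tfrac12a_j\ov z_j,\qquad
b_j^+=2\partial_{\ov z_j}+\tfrac12a_jz_j .
\]
Then $\cL_0=\sum_jb_jb_j^+$ and $[b_i^+,b_j]=2a_j\delta_{ij}$. The functions
\[
\phi_{\alpha\beta}=b^\alpha\big(z^\beta e^{-\sum_ja_j|z_j|^2/4}\big),
\qquad\alpha,\beta\in\bN^n,
\]
are orthogonal and satisfy
$\cL_0\phi_{\alpha\beta}=2(a\cdot\alpha)\phi_{\alpha\beta}$. They span the
products of polynomials with the Gaussian, so they are complete in $L^2$. Summing
over $\beta$ for $\alpha=0$ shows that \eqref{Pi} is the kernel of the orthogonal
projection $\Pi$ onto $\Ker\cL_0$.

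The $\phi_{\alpha\beta}$ are also eigenfunctions of the harmonic oscillator
$-\sum\partial_j^2+\frac14\sum a_j^2|z_j|^2$, with eigenvalues
$a\cdot(\alpha+\beta)+\sum a_j$. Hence the Schwartz space $\cS$ consists of the
functions with rapidly decreasing coefficients in the normalized basis
\cite[Appendix to \S V.3]{RS}. In particular, bounded functions of $\cL_0$ act
continuously on $\cS$.

For $\lambda\in\delta$ we may therefore define operators on $\cS$ by
\begin{equation}\label{rec}
R_0(\lambda)=(\lambda-\cL_0)^{-1},\qquad
R_r=R_0\sum_{j=1}^r\mO_jR_{r-j},\qquad
F_{q,r}=\frac1{2\pi\sqrt{-1}}\int_\delta\lambda^qR_r(\lambda)\,d\lambda .
\end{equation}
The formal series $\sum t^rR_r$ is the Neumann series of
$\lambda-\sum t^r\mO_r$, so it is a two-sided inverse. Multiplying this relation
by $\lambda^q$ and integrating over $\delta$, we obtain
\begin{equation}\label{formal}
\sum_{j=0}^r\mO_jF_{q,r-j}=F_{q+1,r}=\sum_{j=0}^rF_{q,r-j}\mO_j .
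\end{equation}

\begin{lemma}\label{weight}
Let $r\in\bN$, and let $D$ be a differential operator of order $\leqslant2$ with
polynomial coefficients. There are $C,K$ such that
$\|DR_r(\lambda)f\|\leqslant C\|(1+|Z|)^Kf\|$ for all $f\in\cS$,
$\lambda\in\delta$.
\end{lemma}

\begin{proof}
Let $W$ denote a word of length $\leqslant2$ in the $b_j,b_j^+$. In the
normalized basis, $b_j$ and $b_j^+$ shift $\alpha_j$ by one, with a factor
$O(\sqrt{1+|\alpha|})$. Hence $WR_0$ is bounded on $L^2$. Now $D$ is a
combination of operators $WZ^\gamma$, and
\[
WZ^\gamma R_0=WR_0\,Z^\gamma+WR_0\,[Z^\gamma,\cL_0]\,R_0 .
\]
The commutator is a combination of operators $W'Z^{\gamma'}$ with
$|\gamma'|<|\gamma|$. Induction on $|\gamma|$ settles the case $r=0$. The general
case follows from \eqref{rec} by induction on $r$, since a polynomial times
$\mO_j$ is again an operator of the same kind as $D$.
\end{proof}

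\begin{lemma}\label{poly}
The operator $F_{q,r}$ has kernel $J_{q,r}(Z,Z')\Pi(Z,Z')$, where $J_{q,r}$ is a
polynomial of degree $\leqslant3r$ with the parity of $r$. Its coefficients are
polynomials in those of $\mO_1,\dots,\mO_r$, in the $a_j$, and in the numbers
$(a\cdot\alpha)^{-1}$, $\alpha\neq0$. Moreover $F_{0,0}=\Pi$.
\end{lemma}

\begin{proof}
Let $G$ be $0$ on $\Ker\cL_0$ and $\cL_0^{-1}$ on its orthogonal complement. Then
$R_0=\lambda^{-1}\Pi-\sum_{i\geqslant0}\lambda^iG^{i+1}$. By the residue formula,
$F_{0,0}=\Pi$, and $F_{q,r}$ is a finite signed sum of products of $\Pi$, $G$ and
operators $\mO_j$, $j\geqslant1$, whose indices add up to $r$. Each product
contains at least one factor $\Pi$.

Let $\mK_d$ be the space of operators with kernel $f(Z,Z')\Pi(Z,Z')$, where $f$
is a polynomial of degree $\leqslant d$ with the parity of $d$. For
$j\geqslant1$ we have $j+2\leqslant3j$, so $\mO_j\mK_d$ and $\mO_j^*\mK_d$ lie in
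$\mK_{d+3j}$. Next, letting operators act on $Z$, we find from \eqref{Pi} that
\[
b_j^+(f\Pi)=2(\partial_{\ov z_j}f)\Pi,\qquad
\ov z_jf\Pi=a_j^{-1}b_j(f\Pi)+\big(\ov z_j'f+2a_j^{-1}\partial_{z_j}f\big)\Pi .
\]
By the second identity and induction on the degree in $\ov z$, each kernel in
$\mK_d$ is a sum of terms $b^\alpha(f_\alpha\Pi)$, with
$f_\alpha\Pi\in\mK_{d-|\alpha|}$ and $f_\alpha$ free of $\ov z$. By the first,
such a term is an eigenfunction of $\cL_0$ with eigenvalue $2a\cdot\alpha$. So
$\Pi$ and $G$ multiply it by $0$, $1$ or $(2a\cdot\alpha)^{-1}$, and both
preserve $\mK_d$.

Since $\mK_d$ is stable under adjoints, the same rules hold for multiplication on
the right. Starting from a factor $\Pi\in\mK_0$, we see that each product lies in
$\mK_{3r}$ and has coefficients of the stated form.
\end{proof}

\subsection{The expansion in $L^2$}\label{s1.3}

Fix $N\geqslant1$, and denote the remainders by
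\[
\mE_q=\mP_{q,t}-\sum_{r<N}t^rF_{q,r},\qquad q\in\bN .
\]

\begin{prop}\label{weak}
For $q\in\bN$ and $\rho>0$ there is $C$ such that for small $t$,
\[
\|\mE_qf\|_{L^2(B_\rho)}\leqslant Ct^N\|f\|,\qquad
f\in\cC_c^\infty(B_\rho,E_{x_0}).
\]
\end{prop}

\begin{proof}
Take $\chi\in\cC^\infty_c(B_\var)$ equal to $1$ near $0$, and put
$\chi_t(Z)=\chi(tZ)$. The operator $(\lambda-\cL_t)\chi_t$ is defined on all of
$\bR^{2n}$, and has the same Taylor series in $t$ as $\lambda-\cL_t$. By
\eqref{taylor},
\[
(\lambda-\cL_t)\chi_t=\lambda-\sum_{r<N}t^r\mO_r+t^ND_t,
\]
where $D_t$ has order $\leqslant2$ and coefficients $O((1+|Z|)^{N+2})$. Apply
this to $u=\sum_{r<N}t^rR_r(\lambda)f\in\cS$. By \eqref{rec},
\[
(\lambda-\cL_t)\chi_tu=f+w,\qquad
w=t^ND_tu-\sum_{\substack{j,r<N\\ j+r\geqslant N}}t^{j+r}\mO_jR_rf .
\]
Lemma \ref{weight} gives $\|w\|\leqslant Ct^N\|f\|$, because $f$ is supported in
$B_\rho$. For small $t$, the functions $\chi_tu$, $f$ and $w$ are compactly
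supported in $B_{\var/t}$. They are thus sections on $X$, and (A) yields
\[
\big\|\chi_tu-(\lambda-\cL_t)^{-1}f\big\|
=\big\|(\lambda-\cL_t)^{-1}w\big\|\leqslant Ct^N\|f\| .
\]
Multiply by $\lambda^q$, integrate over $\delta$, and restrict to $B_\rho$, where
$\chi_t=1$ for small $t$.
\end{proof}

\subsection{The pointwise expansion}\label{s1.4}

\begin{prop}\label{strong}
For $q,m\in\bN$ and $\rho>0$ there is $C$ such that for small $t$,
\[
\big|\partial_Z^\alpha\partial_{Z'}^{\alpha'}\mE_q(Z,Z')\big|\leqslant Ct^N,
\qquad Z,Z'\in B_\rho,\quad|\alpha|,|\alpha'|\leqslant m .
\]
\end{prop}

\begin{proof}
Put $s=m+n-1$, and let $\mM_t$ be $\cL_t$ or its formal adjoint $\cL_t^*$. By (B)
and \eqref{taylor}, on each ball the coefficients of $\mM_t$ converge in $\cC^s$
to those of $\cL_0$, and those of second order are bounded in $\cC^{s+1}$. So for
small $t$ the interior estimate for strongly elliptic systems
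(cf.\ \cite[\S4.3]{GM}) holds uniformly:
\begin{equation}\label{ell}
\|u\|_{H^{j+2}(B_\rho)}\leqslant
C\big(\|\mM_tu\|_{H^j(B_{\rho+1})}+\|u\|_{L^2(B_{\rho+1})}\big),
\qquad0\leqslant j\leqslant s .
\end{equation}

Suppose that smooth functions $u_q$, depending on $t$, satisfy for every $q$ and
on every ball
\begin{equation}\label{system}
u_q=O(t^N)\ \text{ in }L^2,\qquad\mM_tu_q-u_{q+1}=O(t^N)\ \text{ in }H^s .
\end{equation}
If all the $u_q$ are $O(t^N)$ in $H^j$ on every ball, with $j\leqslant s$, then
by \eqref{ell} the same is true in $H^{j+2}$. After finitely many steps we reach
$H^{m+n+1}$, which embeds in $\cC^m$. Hence \eqref{system} implies that
$u_q=O(t^N)$ in $\cC^m$ on every ball. We apply this once in each variable.

By \eqref{riesz}, $\cL_t\mP_{q,t}=\mP_{q+1,t}=\mP_{q,t}\cL_t$. Comparing with
\eqref{formal}, we get
\[
\cL_t\mE_q-\mE_{q+1}
=-\Big(\cL_t-\sum_{j<N}t^j\mO_j\Big)\sum_{r<N}t^rF_{q,r}
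-\sum_{\substack{j,r<N\\ j+r\geqslant N}}t^{j+r}\mO_jF_{q,r},
\]
and likewise for $\mE_q\cL_t-\mE_{q+1}$, with the factors in the opposite order.
The $F_{q,r}$ have smooth kernels. So by \eqref{taylor}, for $Z,Z'$ in any ball,
\begin{equation}\label{closed}
\begin{aligned}
\cL_t\,\mE_q(\cdot,Z')-\mE_{q+1}(\cdot,Z')&=O(t^N),\\
\cL_t^*\,\partial_Z^\alpha\mE_q(Z,\cdot)^*
-\partial_Z^\alpha\mE_{q+1}(Z,\cdot)^*&=O(t^N),
\end{aligned}
\end{equation}
in $\cC^s$ on every ball.

First take $u_q=\mE_qf$, where $f$ is smooth, supported in a fixed ball, and
$\|f\|=1$. Proposition \ref{weak} and the first line of \eqref{closed} give
\eqref{system}, uniformly in $f$. Thus $\partial^\alpha(\mE_qf)(Z)=O(t^N)$ for
$|\alpha|\leqslant m$ and $Z\in B_\rho$. Taking the supremum over $f$, we find
that $\partial_Z^\alpha\mE_q(Z,\cdot)=O(t^N)$ in $L^2$ on every ball.

Now take $u_q=\partial_Z^\alpha\mE_q(Z,\cdot)^*$. The bound just proved and the
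second line of \eqref{closed} give \eqref{system}, uniformly in $Z\in B_\rho$.
Hence $u_q=O(t^N)$ in $\cC^m(B_\rho)$, as claimed.
\end{proof}

\begin{rem}\label{const}
Propositions \ref{weak} and \ref{strong} use only (A), (B), and the smoothness of
the kernels defined by the integral in \eqref{riesz}. They do not require $\cL_t$
to be self-adjoint. The constants and the threshold for $t$ depend only on
$n,q,N,m,\rho,\var,\mu_0$, the rank of the bundle, an upper bound for the $a_j$,
the bound and threshold in (A), and
\begin{equation}\label{count}
\text{the norms of the $c_{\gamma,\nu}$ in }\cC^{\max(N-\nu,\;m+n+1)} .
\end{equation}
Indeed, we applied \eqref{taylor} with at most $s=m+n-1$ derivatives, and forming
$\cL_t^*$ differentiates $c_{\gamma,\nu}$ at most twice, each time producing a
factor $t$. By Lemma \ref{poly}, the same quantities control the $F_{q,r}$,
$r<N$, on balls. In particular all the estimates are uniform in $x_0$.
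\end{rem}

\subsection{The coefficients $F_{q,r}$}\label{s1.5}

\begin{prop}\label{coeff}
We have $F_{q,r}=0$ for $r<2q$. The coefficients of $J_{q,r}$ have the form
stated in Theorem \ref{t2}.
\end{prop}

\begin{proof}
By \eqref{gap}, $\|\mP_{q,t}\|\leqslant(C_Lt^2)^q$. For $q\geqslant1$,
Proposition \ref{weak} with $N=2q$ then shows that
$\sum_{r<2q}t^rF_{q,r}=O(t^{2q})$ on every $L^2(B_\rho)$. So each term of this
sum vanishes.

By Lemma \ref{poly}, it remains to examine $\mO_r$. By \eqref{local}, its
coefficients are polynomials in the Taylor coefficients of $g_{ij},\tau,\Phi$ up
to order $r$, of $\Gamma^L$ up to order $r+1$, and of $\Gamma^E$ up to order
$r-1$. In our coordinates and trivializations, the following is standard
\cite[Propositions 1.18, 1.28]{BGV}. The Taylor coefficients of order $j$ of the
metric are polynomials in the derivatives of $R^{TX}$ of order $\leqslant j-2$.
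Those of a connection form are polynomials in these and in the derivatives of its
curvature of order $\leqslant j-1$.

Finally $\tau=\pi\tr T$, where $T=(-\bJ^2)^{1/2}$ is diagonal at $x_0$ with
entries $a_j/2\pi$. Differentiating $T^2=-\bJ^2$ covariantly expresses
$T(\nabla^jT)+(\nabla^jT)T$ through derivatives of $R^L$ of order $\leqslant j$
and lower derivatives of $T$. Solving for $\nabla^jT$ at $x_0$ introduces only
denominators $a_i+a_k$. This proves the assertion.
\end{proof}

\begin{rem}
Since $F_{1,1}=\Pi\mO_1\Pi$, we get the identity $\Pi\mO_1\Pi=0$ of
\cite[Theorem 1.16]{MM} without computing $\mO_1$. The recursion \eqref{rec} is
the one used in \cite[\S2]{MM} to evaluate $b_{0,1}$ and $b_{q,0}$ when $\bJ=J$.
That separate algebraic computation applies unchanged, and we do not repeat it.
\end{rem}

\section{Dependence on the point and on the data}\label{s2}

We now differentiate the expansion, with respect to $x_0$ in Section \ref{s2.1}
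and with respect to the data in Section \ref{s2.2}. By the next Lemma, it is
enough to know that each derivative has some uniform expansion, possibly with
negative powers of $t$.

\begin{lemma}\label{jets}
Let $f_t$ be $\cC^l$ functions on an open set of a Euclidean space, defined for a
sequence $t\to0$. Suppose that for $|\alpha|\leqslant l$ we have, uniformly,
\[
\partial^\alpha f_t=\sum_{r_0\leqslant r<N}t^rf_{\alpha,r}+O(t^N),
\]
with bounded functions $f_{\alpha,r}$. Then $f_{0,r}\in\cC^l$ and
$\partial^\alpha f_{0,r}=f_{\alpha,r}$. So the expansion of $f_t$ holds in
$\cC^l$.
\end{lemma}

\begin{proof}
In the Banach space of families $(f_\alpha)_{|\alpha|\leqslant l}$ of bounded
functions, the jets of $\cC^l$ functions form a closed subspace. In the quotient,
$\sum_{r<N}t^r(f_{\alpha,r})_\alpha=O(t^N)$, so every coefficient is zero there.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}\label{s2.1}

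For $m'=0$, \eqref{near} is Proposition \ref{strong}; the finitely many remaining
values of $p$ are absorbed in $C$. Lemma \ref{poly} and Proposition \ref{coeff}
give the properties of the $F_{q,r}$.

To differentiate in $x_0$, work in smooth local orthonormal frames of $TX$, $L$
and $E$. The estimates of Section \ref{s1} are unaffected by this orthogonal
change of basis. The kernel $P_{q,p}$ does not depend on $x_0$; only the chart,
the trivializations and $\kappa$ do. Thus
\[
\mP_{q,t}(Z,Z')=t^{2n+2q}\,U(x_0,tZ)\,
P_{q,p}\big(\exp_{x_0}(tZ),\exp_{x_0}(tZ')\big)\,U(x_0,tZ')^*,
\]
where $U=\kappa^{1/2}(U^L)^pU^E$, and $U^L,U^E$ are the smooth changes of frame.
By the chain rule, each first derivative in $x_0$ has the form
\[
\partial_{x_0}\mP_{q,t}
=t^{-1}\big(\xi(tZ)\cdot\partial_Z+\xi(tZ')\cdot\partial_{Z'}\big)\mP_{q,t}
+\theta(tZ)\,\mP_{q,t}+\mP_{q,t}\,\theta(tZ')^* .
\]
Here $\theta=t^{-2}\theta_1+\theta_2$, and $\xi,\theta_1,\theta_2$ are smooth in
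$(x_0,Y)$ and independent of $t$. By iteration, any derivative of $\mP_{q,t}$ in
$(x_0,Z,Z')$ is a combination of derivatives in $(Z,Z')$ alone. The coefficients
are powers of $t$ times smooth functions of $(x_0,tZ,tZ')$. By Proposition
\ref{strong} and Taylor's formula, this derivative has a uniform expansion to
every order. Lemma \ref{jets} now shows that the $F_{q,r}$ are smooth in $x_0$
and that \eqref{near} holds. \qed

\subsection{Proof of Theorem \ref{t1}}\label{s2.2}

By \eqref{resc}, $p^{-n}B_{q,p}(x_0)=t^{-2q}\mP_{q,t}(0,0)$. Also
$F_{q,r}(0,0)=0$ if $r$ is odd or $r<2q$. So Theorem \ref{t2} gives (i) and (ii),
with
\[
b_{q,r}(x_0)=F_{q,2r+2q}(0,0),\qquad
b_{0,0}=\prod_j\frac{a_j}{2\pi}\,\Id_E=(\det\bJ)^{1/2}\Id_E .
\]

We turn to (iii); the case without parameters is $d=0$. On a bounded set of data
we can choose common values of $\var$ and $C_L$, and let $\mu_0$ denote a common
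lower bound. Fix $x_0$ and a value of the parameter, say $\sigma=0$. The chart,
the trivializations, $\kappa$ and the $L^2$ norms will be those of $\sigma=0$.
For each large $p$, $\lambda-\cL_{t,\sigma}$ is a smooth family of isomorphisms
$H^{j+2}\to H^j$ for every integer $j$. As
$\mP_{q,t,\sigma}=\mP_{q,t,\sigma}\mP_{0,t,\sigma}^{\,i}$ for all $i$, the kernel
of $\mP_{q,t,\sigma}$ is smooth in all its variables, including $\sigma$.

Let $\mA$ be the finite dimensional algebra of polynomials in $S_1,\dots,S_d$
modulo those vanishing to order $l+1$, with a fixed inner product. For a family
of operators $T_\sigma$, put
\[
\widehat T=\sum_{|\beta|\leqslant l}\frac{(t^2S)^\beta}{\beta!}\,
\partial_\sigma^\beta T_\sigma\big|_{\sigma=0},
\]
acting on sections of $L^p\otimes E\otimes\mA$. This operation respects products
and inverses. Hence $\widehat\mP_{q,t}$ is given by the integral \eqref{riesz}
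for the differential operator $\widehat\cL_t$. We check that $\widehat\cL_t$
satisfies (A) and (B), with uniform bounds. The point is that $t\nabla_\sigma$
depends on $\sigma$ through $t^{-1}\Gamma^L_\sigma+t\Gamma^E_\sigma$, so that
\begin{equation}\label{small}
(t^2\partial_\sigma)^\beta(t\nabla_\sigma)\ \text{ is a $1$-form of size $O(t)$
for $\beta\neq0$.}
\end{equation}

\smallskip
\emph{Property {\rm(A)}.} Write $\cL_t$ and $\nabla$ for the operators at
$\sigma=0$. By \eqref{small}, $V=\widehat\cL_t-\cL_t$ is a polynomial of degree
$\leqslant2$ in $t\nabla$ with coefficients bounded in $\cC^1$. Choose $K$ so
large that $H=(\cL_t+K)^{1/2}$ satisfies
$\|Hu\|^2\geqslant\|t\nabla u\|^2+\|u\|^2$. One integration by parts shows that
$H^{-1}VH^{-1}$ is uniformly bounded. With $R=(\lambda-\cL_t)^{-1}$, so is $HRH$,
by the spectral theorem. Every term of $V$ contains a factor $S_i$, so the
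Neumann series terminates, and
\[
(\lambda-\widehat\cL_t)^{-1}=\sum_{j=0}^lR(VR)^j
\]
is uniformly bounded.

\smallskip
\emph{Property {\rm(B)}.} Write $dv_{X,\sigma}=\kappa_\sigma\,dY$. In our chart,
\[
\cL_{t,\sigma}=-\sum_{i,j}\kappa^{1/2}\kappa_\sigma^{-1}\,\nabla_{t,i,\sigma}\,
\kappa_\sigma g_\sigma^{ij}\,\nabla_{t,j,\sigma}\,\kappa^{-1/2}
-\tau_\sigma+t^2\Phi_\sigma
=\sum t^\nu c_{\gamma,\nu}(\sigma,tZ)\,\partial^\gamma .
\]
So the coefficients of $\widehat\cL_t$ are the functions
$t^{\nu+2|\beta|}S^\beta\,\partial_\sigma^\beta c_{\gamma,\nu}(0,tZ)/\beta!$,
which have the required form. By \eqref{small}, each factor in the first
expression changes by $O(t)$ when we pass to $\widehat\cL_t$. Hence the Taylor
series of $\widehat\cL_t$ still begins with $\cL_0$.

\smallskip
\emph{The number of derivatives.} We take $m=l$ and $N=2k+2q+2l+2$. The
exponential map and the radial frames solve differential equations with
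$\cC^{M-1}$ coefficients, so they are bounded in $\cC^{M-1}$. Therefore, in the
chart, the derivatives $\partial_\sigma^\beta$ of
$g_{ij},\Gamma^L,\Gamma^E,\tau,\Phi$ are bounded in $\cC^{M-2-|\beta|}$. The
coefficient $c_{\gamma,\nu}$ involves no derivative of these functions if
$\nu<0$, and at most two derivatives otherwise. So
$\partial_\sigma^\beta c_{\gamma,\nu}$ is bounded in $\cC^{M-2-|\beta|}$ for
$\nu\in\{-2,-1\}$, and in $\cC^{M-4-|\beta|}$ for $\nu\geqslant0$. Condition
\eqref{count} asks for $\max(N-\nu-2|\beta|,\,l+n+1)$ derivatives. These are
available, since $n\geqslant1$ gives
\[
N\leqslant M-4,\qquad l+n+1\leqslant M-4-l .
\]

\smallskip
By Remark \ref{const}, Proposition \ref{strong} applies to $\widehat\cL_t$, with
uniform constants, for all $p$ beyond a uniform $p_0$. On the diagonal, the
kernel of $\mP_{q,t,\sigma}$ with respect to $dZ'$ is
$t^{2n+2q}(\kappa_\sigma B_{q,p,\sigma})(tZ)$. Thus, viewing
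$\widehat\mP_{q,t}(Z,Z)$ as a polynomial in $S$,
\[
\partial_Y^\alpha\partial_\sigma^\beta
\big(\kappa_\sigma\,p^{-n}B_{q,p,\sigma}\big)\Big|_{Y=0,\,\sigma=0}
=t^{-2q-|\alpha|-2|\beta|}\,
\partial_Z^\alpha\partial_S^\beta\,\widehat\mP_{q,t}(Z,Z)\Big|_{Z=0,\,S=0}.
\]
For $|\alpha|+|\beta|\leqslant l$, the right side has an expansion with uniformly
bounded coefficients and remainder $O(t^{N-2q-2l})=O(p^{-k-1})$. Dividing by
$\kappa_\sigma$ and returning to the fixed atlas are bounded linear operations on
$l$-jets, independent of $t$. So every derivative of $p^{-n}B_{q,p}$ of order
$\leqslant l$ in $(x,\sigma)$ has such an expansion, uniformly in $(x,\sigma)$.
By (ii), the expansion of $p^{-n}B_{q,p}$ itself is $\sum b_{q,r}p^{-r}$. Lemma
\ref{jets} now gives \eqref{diag} in the $\cC^l$ norm with respect to
$(x,\sigma)$ for $p\geqslant p_0$. It also bounds the $b_{q,r}$, $r\leqslant k$,
uniformly in $\cC^l$.

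Finally, let $p<p_0$. For $s\in\mH_p$ we have
$\|\Delta_{p,\Phi}^js\|\leqslant C_L^j\|s\|$, so elliptic regularity gives
$|s|_{\cC^l}\leqslant C\|s\|$, uniformly in the data. This bounds $B_{q,p}$ in
$\cC^l(X)$. Hence \eqref{diag}, with derivatives in $x$, holds with a uniform
constant for all $p\geqslant1$. \qed

\end{document}
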